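\documentclass{amsart}
\usepackage{bbm, enumerate}

\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Acal{{\mathcal{A}}}
\def\Gcal{{\mathcal{G}}}
\def\Mcal{{\mathcal{M}}}
\def\eps{{\varepsilon}}

\newcommand{\indicator}[1]{\mathbbm{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}

\title[The critical Stigler--Luckock order book]{Limiting shape and critical exponent of the Stigler--Luckock order book}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the Stigler--Luckock model of a two-sided limit order book in its competitive window. We realize the book as the exploration of a critical branching process and prove the conjecture of Formentin and Swart on its limiting shape near the edges of the window. We also show that the book is transient, and that the tails of its last emptying time and of its stationary spread are governed by one explicit exponent. The shape at each edge is universal, whereas the exponent depends on supply and demand.
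\end{abstract}

\maketitle

\section{Introduction}

\textbf{The Stigler--Luckock model.} Suppose that buy and sell orders reach a market at Poisson times, with independent limit prices. An incoming order trades with the best order waiting on the opposite side if their prices are compatible, and otherwise it waits in the book. This model is due to Stigler~\cite{Stigler} and was found again by Luckock~\cite{Luckock} and Yudovina~\cite{Yudovina}, among others. Prices do not converge. They keep fluctuating in an interval $(l,r)$, called the competitive window, while buy orders pile up below $l$ and sell orders pile up above $r$.

Luckock computed the window and the marginal laws of the best bid and of the best ask, assuming stationarity. Kelly and Yudovina~\cite{KY} proved that the thresholds $l$ and $r$ exist and that the book restricted to a strictly smaller window is positive recurrent. Swart~\cite{Swart} found a necessary and sufficient condition for positive recurrence. The competitive window lies exactly on the boundary of this condition, so the book tunes itself to a critical point. The behavior at this point is not described by these results, see the open problems in~\cite[Section~1.6]{Swart}.

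For a priority queue with only one kind of item, Formentin and Swart~\cite{FS} proved that the stationary profile near the threshold converges after rescaling to $x \mapsto \sup_{t \geq 0} (W(t) - xt)$, with $W$ a Brownian motion. They conjectured that this shape is universal, and in particular that it appears in the Stigler--Luckock model. Theorem~\ref{thm:shape} proves their conjecture for this model. It also identifies the scale constants and the joint law of the profiles at the two edges.

The two edges turn out to be always negatively correlated. As a consequence the critical book is transient: each side is emptied infinitely often, but the two sides are emptied together only finitely often. This contrasts with the recurrence conjectured in~\cite[Conjecture~1]{Yudovina} for a version with finitely many price bins, which we do not treat. Theorem~\ref{thm:exponent} gives, up to constant factors, the tail of the last emptying time and the upper tail of the stationary spread. To our knowledge neither exponent had been predicted.
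\\

\textbf{Filiations between orders.} Simatos~\cite{Simatos} analyzed a one-sided book by declaring each order a child of the best order present when it arrives. The book then becomes an exploration of a tree with geometric offspring, which can be studied by putting a barrier in the tree. He remarked that Yudovina's model also has a tree representation, with a harder dynamic. We borrow the idea of a barrier, and we describe a filiation similar to his, in which the parent of an order is the best order on the \emph{opposite} side. This yields a multitype Galton--Watson forest, which is critical in the competitive window. The constants in our results can be expressed through the eigenfunction and the eigenmeasure of its mean operator.

Several other ingredients are borrowed. The two additive functionals $Z_1$ and $Z_2$ below, and their use as Lyapunov functions, are due to Swart~\cite{Swart}. The passage from these functionals to numbers of orders is a state space collapse, as in Bramson~\cite{Bramson}, and our exponential bounds follow the drift method of Hajek~\cite{Hajek}. The harmonic function of Section~\ref{sub:exponent} is the one of Varadhan and Williams~\cite{VW}. It was applied to reflected random walks in a quadrant by Aspandiiarov et al.~\cite{AIM}. Apart from standard facts on martingales and Markov processes, everything that we use is proved below.

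\section{Two-sided limit order book model}

\subsection{Model} Fix $l < r$ and two $C^1$ functions $S, D : [l,r] \to (0,1]$, the supply and the demand, with $S' > 0$ and $D' < 0$. We assume throughout that
\begin{equation} \label{eq:critical}
S(r) = D(l) = 1 \quad \text{and} \quad \int_l^r \frac{S'}{S^2 D} = \frac{1}{S(l)}.
\end{equation}

A \emph{book} consists of two infinite sequences in $[l,r]$: the \emph{bids} $\beta_1 \geq \beta_2 \geq \cdots$, which converge to $l$, and the \emph{asks} $\alpha_1 \leq \alpha_2 \leq \cdots$, which converge to $r$. We require $\beta_1 \leq \alpha_1$, and we write $\beta = \beta_1$ and $\alpha = \alpha_1$ for the best bid and the best ask. The Markov process $(B_t, t \geq 0)$ evolves as follows, all arrival times and prices being independent.
\begin{itemize}
\item Sell orders arrive at rate $1$, with a price $y \in [l,r]$ such that $\P(y \leq x) = S(x)$. If $y \leq \beta$ the best bid is removed, and otherwise $y$ is inserted among the asks.
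\item Buy orders arrive at rate $1$, with a price $y \in [l,r]$ such that $\P(y \geq x) = D(x)$. If $y \geq \alpha$ the best ask is removed, and otherwise $y$ is inserted among the bids.
\end{itemize}
Sell orders at $l$ and buy orders at $r$ are called \emph{market orders}. They arrive at the positive rates $S(l)$ and $D(r)$.

The \emph{height} of a bid at $x$ is $x - l$, and that of an ask at $x$ is $r - x$. For $\eps \geq 0$, let $Q_1^\eps$ and $Q_2^\eps$ be the numbers of bids and of asks with height larger than $\eps$, and put
\[ Q^\eps = (Q_1^\eps, Q_2^\eps), \qquad N^\eps = Q_1^\eps + Q_2^\eps. \]
These numbers are finite when $\eps > 0$. Orders of height $0$ only serve as a reserve, so we call the book \emph{finite} if $N^0 < \infty$ and \emph{empty} if $N^0 = 0$.

\begin{remark} \label{rem:uniform}
This is the model restricted to its competitive window, as in~\cite{KY, Swart}. The reserve stands for the orders that have piled up outside the window. Given supply and demand on a larger interval, the two equations that determine the window become~\eqref{eq:critical} once the unit of time is suitably chosen. In the standard example, where all prices are uniform on $[0,1]$, we have $S(x) = x/r$, $D(x) = (1-x)/r$ and $l = 1-r$. Then~\eqref{eq:critical} reads $\log(r/l) = 1/r$, which gives the known value $l \approx 0.2178$.
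\end{remark}

\subsection{Behavior near the edges} Define
\[ u(x) = \int_x^r \frac{S'}{S^2 D}, \qquad v(x) = \int_l^x \frac{|D'|}{D^2 S}, \qquad s = \left( \int_l^r S u^3 |D'| + \int_l^r D v^3 S' \right)^{1/2}, \]
and let $a = 1/S(l)$, $b = 1/D(r)$, $d_1 = |D'(l)|$ and $d_2 = S'(r)$. Let $W = (W_1, W_2)$ be a centered planar Brownian motion started at $0$, with covariance matrix
\[ \Sigma = \frac{2}{(a+b)^2} \begin{pmatrix} s^2 + b^2 & s^2 - ab \\ s^2 - ab & s^2 + a^2 \end{pmatrix}. \]
It is nondegenerate, since $\det \Sigma = 4s^2/(a+b)^2$. The symbol $\Rightarrow$ denotes convergence in law as $\eps \to 0$, for the Skorokhod topology.

\begin{theorem} \label{thm:shape}
If $B_0$ is a fixed finite book, then
\[ \big( \eps Q^0_i(t/\eps^2) \big)_{i = 1,2;\, t \geq 0} \Rightarrow \Big( W_i(t) - \inf_{[0,t]} W_i \Big)_{i = 1,2;\, t \geq 0}, \]
and almost surely each of $Q^0_1$ and $Q^0_2$ vanishes at arbitrarily large times.

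Moreover $(B_t)$ has a stationary law, and under any stationary law
\[ \big( \eps Q_i^{\eps x} \big)_{i = 1,2;\, x > 0} \Rightarrow \Big( \sup_{t \geq 0} \big( W_i(t) - d_i x t \big) \Big)_{i = 1,2;\, x > 0}. \]
\end{theorem}

By Brownian scaling, the $i$th coordinate of the last limit is the shape of Formentin and Swart evaluated at $d_i x / \Sigma_{ii}$. Supply and demand therefore affect each edge through a scale factor only. Events that involve both edges are more sensitive. They are governed by the exponent
\[ p = \frac{\pi}{\theta}, \qquad \text{where } \theta = \arctan \frac{s}{a} + \arctan \frac{s}{b}. \]

\begin{theorem} \label{thm:exponent}
We have $p > 2$, and there are constants $0 < c < C < \infty$, depending only on $S$ and $D$, with the following properties.

If $B_0$ is empty and $T_* = \sup\{ t : B_t \text{ is empty} \}$, then
\begin{equation} \label{eq:last}
c \, t^{1 - p/2} \leq \P(T_* > t) \leq C \, t^{1 - p/2}, \qquad t \geq 1.
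\end{equation}
In particular, the book is almost surely emptied only finitely many times.

If $\mu$ is any stationary law, then for all small enough $\eps > 0$,
\begin{equation} \label{eq:spread}
c \, \eps^p \leq \mu\big( \alpha - \beta \geq r - l - \eps \big) \leq C \, \eps^p.
\end{equation}
\end{theorem}

\begin{remark}
In the uniform model of Remark~\ref{rem:uniform}, numerical integration gives $s/a \approx 0.5416$. The correlation of $W_1$ and $W_2$ is then about $-0.546$, and $p \approx 3.165$. If instead $1/S$ and $1/D$ are affine with $a = b$, then~\eqref{eq:critical} forces $a = 1 + \sqrt{2}$, and $p \approx 2.33$.
\end{remark}

By Luckock's formulas, each of the events $\{\beta \leq l + \eps\}$ and $\{\alpha \geq r - \eps\}$ has a stationary probability of order $\eps$. Treating the best bid and the best ask as independent would thus give the exponent $2$ in~\eqref{eq:spread}. Theorem~\ref{thm:exponent} shows that this is never the correct value.

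\section{Coupling with a branching process}

\subsection{Intuition} The fate of a sell order depends on the book only through the best bid. If this bid sits at $z$, the sell order removes it with probability $S(z)$, and otherwise becomes an ask in $(z,r)$, which we regard as a child of the bid. Thus a bid has a geometric number of children with i.i.d.\ prices, whatever happens elsewhere in the book, and the same is true of an ask. We may therefore draw the whole genealogy in advance and let two independent clocks uncover it.

The second condition in~\eqref{eq:critical} makes this genealogy critical. The total reproductive value of the orders in the book is then a martingale, as long as the reserve is not used. The first condition says that the clocks have the same rate, so that the number of bids minus the number of asks is a second martingale. Orders above a positive height form a subcritical population. Most orders of a large book must then be close to the edges, and the two martingales determine the numbers of bids and of asks up to a small error. In suitable coordinates we obtain a reflected Brownian motion in a wedge of angle $\theta$, whose corner is the empty book.

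\subsection{The coupling: notation and main result} We build a forest whose nodes are bids or asks with labels in $[l,r]$. The roots are the orders of $B_0$, the reserve included. Nodes reproduce independently:
\begin{itemize}
\item a bid with label $z$ has $k \geq 0$ children with probability $(1-S(z))^k S(z)$, and they are asks with i.i.d.\ labels of density proportional to $S'$ on $(z,r)$;
\item an ask with label $z$ has $k \geq 0$ children with probability $(1-D(z))^k D(z)$, and they are bids with i.i.d.\ labels of density proportional to $|D'|$ on $(l,z)$.
\end{itemize}
We use the three colors of~\cite{Simatos}. At time $0$ the roots are green and the other nodes are white.

\begin{definition}[Exploration]
Take two Poisson clocks of rate $1$, independent of each other and of the forest. When the first rings, select the green bid with the largest label. When the second rings, select the green ask with the smallest label. Ties are broken by a fixed enumeration of the nodes. If the selected node has a white child, the first such child is painted green. Otherwise the selected node is painted red.
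\end{definition}

\begin{theorem} \label{thm:coupling}
The process of the labels of the green bids and green asks has the law of $(B_t, t \geq 0)$. At each ring, given the past of the exploration, the white children of the selected node are distributed as the full offspring of this node.
\end{theorem}

The proof is given in Section~\ref{sec:coupling}.

\subsection{Additive functionals with a barrier} A \emph{weight} is a pair $w = (w^-, w^+)$ of bounded functions on $[l,r]$. It gives the value $w^-(z)$ to a bid at $z$ and the value $w^+(z)$ to an ask at $z$. Weights are multiplied coordinatewise. Three of them play a special role:
\[ \kappa = (S, D), \qquad \phi = (u,v), \qquad \chi = (1,-1). \]
The mean operator of the forest is
\[ (\Mcal w)^-(z) = \frac{1}{S(z)} \int_z^r w^+ S', \qquad (\Mcal w)^+(z) = \frac{1}{D(z)} \int_l^z w^- |D'|. \]
We put $\Acal w = \kappa (\Mcal w - w)$ and
\[ \nu(w) = \int_l^r w^- S u |D'| + \int_l^r w^+ D v S'. \]

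\begin{lemma} \label{lemma:eigen}
We have $u + v = 1/(SD)$, $u(l) = a$ and $v(r) = b$. Moreover $\Mcal \phi = \phi$, $\Acal \chi = -\chi$, and $\nu(\Mcal w) = \nu(w)$ for every weight $w$. Finally,
\[ \nu(\chi^2) = 1, \qquad \nu(\phi \chi) = 0, \qquad \nu(\phi^2) = s^2, \]
and $\nu(w/\kappa) = w^- + w^+$ if $w^-$ and $w^+$ are constant.
\end{lemma}

\begin{proof}
The functions $u+v$ and $1/(SD)$ have the same derivative, and they agree at $l$ by~\eqref{eq:critical}. This gives the first sentence. It follows that $(Su)' = -vS'$ and $(Dv)' = u|D'|$, that is,
\[ S(z) u(z) = \int_z^r v S', \qquad D(z) v(z) = \int_l^z u |D'|. \]
These identities say that $\Mcal \phi = \phi$, and with Fubini's theorem they give $\nu(\Mcal w) = \nu(w)$. Taken at $z = l$ and $z = r$ respectively, they give $\int_l^r vS' = \int_l^r u|D'| = 1$, which is the last claim. They also show that $\nu(\chi^2) = \int_l^r (S \cdot Dv)' = 1$ and $\nu(\phi\chi) = \int_l^r (Su \cdot Dv)' = 0$. The values of $\Acal \chi$ and $\nu(\phi^2)$ follow from the definitions.
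\end{proof}

Define the $C^1$ weights
\[ w_1 = \frac{\phi + b \chi}{a+b}, \qquad w_2 = \frac{\phi - a \chi}{a+b}. \]
They are bounded by $1$ in absolute value, and
\begin{equation} \label{eq:weights}
\begin{gathered}
w_1^-(l) = w_2^+(r) = 1, \qquad w_1^+(r) = w_2^-(l) = 0, \\
w_1^-, w_2^+ \geq \frac{1}{a+b}, \qquad w_1^+, w_2^- \leq 0.
\end{gathered}
\end{equation}
Lemma~\ref{lemma:eigen} gives $\Sigma_{ij} = 2 \nu(w_i w_j)$. Both coordinates of $w_1 w_2$ are negative on $(l,r)$, so $\Sigma_{12} < 0$. This means that $s^2 < ab$, hence $\theta < \pi/2$ and $p > 2$.

From now on $c$ and $C$ are positive constants that depend only on $S$ and $D$ and may change from line to line. We put a barrier at a height $\eps \in [0,\eps_0]$, where $\eps_0$ is a small constant. When $\eps = 0$ we only consider finite books. Let $\langle w \rangle$ be the total weight of the orders with height larger than $\eps$, and let $H$ be the sum of the heights of these orders. We omit the superscript $\eps$ when no other barrier is involved, and we write
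\[ Z_i = \langle w_i \rangle, \qquad Z = (Z_1, Z_2), \qquad I_i = \indicator{Q_i = 0}, \qquad I = I_1 + I_2. \]
For $\delta > 0$ we have
\begin{equation} \label{eq:H}
H \leq \delta N + C N^\delta, \qquad \text{and} \qquad N^\delta \leq H/\delta \ \text{ if } \delta \geq \eps.
\end{equation}

Let $\Gcal$ be the generator of $(B_t)$, and write $w[B] = w^-(\beta) + w^+(\alpha)$. By Theorem~\ref{thm:coupling}, a selected node turns red with probability $\kappa$, and the mean weight that turns green is $\kappa \Mcal w$. Let $\bar w$ be the weight $w$ set to zero at heights at most $\eps$. Then $\Gcal \langle w \rangle = (\Acal \bar w)[B]$, which we rewrite as
\begin{multline} \label{eq:drift}
\Gcal \langle w \rangle = (\Acal w)[B] + S(\beta) w^-(\beta) I_1 + D(\alpha) w^+(\alpha) I_2 \\
- \int_l^{\alpha \wedge (l+\eps)} w^- |D'| - \int_{\beta \vee (r-\eps)}^r w^+ S'.
\end{multline}
The martingale $M(t) = Z(t) - Z(0) - \int_0^t \Gcal Z$ has coordinates with jumps bounded by $1$. By the same computation, the predictable bracket of $M_i$ and $M_j$ is $\int_0^t \Gamma_{ij}$, where $\Gamma_{ij} = \big(\kappa (\Mcal (\bar w_i \bar w_j) + \bar w_i \bar w_j)\big)[B]$. In particular
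\begin{equation} \label{eq:bracket}
\Gamma_{ij} = g_{ij}[B] + O(\eps + I), \qquad \text{with } g_{ij} = \kappa \big( \Mcal(w_i w_j) + w_i w_j \big).
\end{equation}

\begin{lemma} \label{lemma:drift}
The following estimates hold uniformly over books.
\begin{enumerate}[(i)]
\item \label{it:size} $|Z - Q| \leq CH$, $Z_i \leq Q_i$ and $\max(Q_1, Q_2) \leq (a+b) \max(Z_1, Z_2)$.
\item \label{it:expansion} With $e_1 = S(l)$ and $e_2 = D(r)$, we have $\Gcal Z_i = e_i I_i + O(\eps)$. More precisely, $\Gcal Z_i = e_i I_i - d_i \eps + O(\eps I) + o(\eps)$ as $\eps \to 0$.
\item \label{it:negative} If $Z_i > 0$, then $\Gcal Z_i \leq -c \eps$.
\item \label{it:corrector} There are functions $K_{ij}$ of the book, with bounded jumps, such that $|K_{ij}| \leq CH$ and $\Gcal K_{ij} = \Gamma_{ij} - \Sigma_{ij} + O(\eps + I)$.
\item \label{it:psi} The function $\psi = (Z_1 \vee 0)^2 + (Z_2 \vee 0)^2$ satisfies $cN^2 \leq \psi \leq N^2$ and $c - C \eps N \leq \Gcal \psi \leq C$.
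\end{enumerate}
\end{lemma}

\begin{proof}
The first two bounds in~\eqref{it:size} follow from~\eqref{eq:weights}. For the third, assume by symmetry that $Q_1 \geq Q_2$. Since $u$ decreases, $v$ increases and $v \leq b$,
\[ (a+b) Z_1 \geq (u(\beta) + b) Q_1 - (b - v(\beta)) Q_2 \geq (u+v)(\beta) \, Q_1 \geq Q_1. \]

By Lemma~\ref{lemma:eigen}, $\Acal w_i$ is a multiple of $\chi$, and so $(\Acal w_i)[B] = 0$. Then~\eqref{it:expansion} follows from~\eqref{eq:weights} and~\eqref{eq:drift}, once we note that $\alpha < l + \eps$ implies $I_1 = 1$ and that $\beta > r - \eps$ implies $I_2 = 1$.

If $Z_1 > 0$ then $Q_1 > 0$, so that $\alpha \geq \beta > l + \eps$. In~\eqref{eq:drift} with $w = w_1$, the first two terms vanish, the third is nonpositive, the fourth is at most $-c\eps$ and the fifth is $O(\eps^2)$. The case of $Z_2$ is symmetric. This proves~\eqref{it:negative} if $\eps_0$ is small.

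For~\eqref{it:corrector}, consider the equation $(\Acal k)' = g_{ij}'$ for an unknown weight $k$. It reads
\[ -(Sk^-)' - S' k^+ = (g_{ij}^-)', \qquad -(Dk^+)' - D' k^- = (g_{ij}^+)'. \]
This linear system has continuous coefficients, so it has a $C^1$ solution on $[l,r]$. The weights $w_1$ and $w_2$ solve the homogeneous system. After subtracting $k^-(l) w_1 + k^+(r) w_2$, we may thus assume that $k^-(l) = k^+(r) = 0$. Then $K_{ij} = \langle k \rangle$ satisfies $|K_{ij}| \leq CH$. The two coordinates of $g_{ij} - \Acal k$ are constant, and by Lemma~\ref{lemma:eigen} their sum is
\[ \nu \big( (g_{ij} - \Acal k)/\kappa \big) = 2\nu(w_i w_j) - \nu(\Mcal k - k) = \Sigma_{ij}. \]
Hence $(\Acal k)[B] = g_{ij}[B] - \Sigma_{ij}$, and we conclude by~\eqref{eq:drift} and~\eqref{eq:bracket}.

The comparison of $\psi$ with $N^2$ comes from~\eqref{it:size}. Next, $\Gcal \psi$ is the sum of $2 \sum_i (Z_i \vee 0) \Gcal Z_i$, which lies in $[-C\eps N, 0]$, and of the mean rate of the Taylor remainders of the jumps. These remainders are bounded, and they are nonnegative by convexity. It remains to find jumps of rate at least $c$ whose remainder is at least $(a+b)^{-2}$. If $N \geq 1$, then some $Z_i$ is at least $1/(a+b)$, and we use the market orders that decrease $Q_i$, since they decrease $Z_i$ by at least $1/(a+b)$. If $N = 0$, we use the buy orders with price in $(l+\eps, r-\eps)$.
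\end{proof}

The next lemma expresses that the population above a positive barrier is subcritical.

\begin{lemma} \label{lemma:barrier}
Let $0 < \delta \leq \eps_0$ and let $\eta$ be a small enough constant multiple of $\delta$. For every initial book and all $t_0, T, k \geq 0$,
\[ \P \Big( \sup_{t_0 \leq t \leq t_0 + T} N^\delta(t) \geq k \Big) \leq C \big( 1 + T + e^{\eta N^\delta(0) - 3\eta^2 t_0} \big) e^{-c \delta k}. \]
Stationary laws exist, and under any of them the left-hand side is at most $C(1+T) e^{-c\delta k}$.
\end{lemma}

\begin{proof}
Let $f(y) = e^{\eta y} - \eta y$ for $y \geq 0$ and $f(y) = 1$ for $y \leq 0$. This function is $C^1$. Write $Y = Z_i^\delta \vee 0$ and $F = f(Z_i^\delta)$, so that $e^{\eta Y}/2 \leq F \leq e^{\eta Y}$. By Lemma~\ref{lemma:drift}\eqref{it:negative} we can choose $\eta \leq 1$ so that $\Gcal Z_i^\delta \leq -6\eta$ when $Y > 0$. Jumps have size at most $1$ and total rate $2$, so Taylor's formula gives
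\[ \Gcal F \leq -6\eta^2 (e^{\eta Y} - 1) + 3 \eta^2 e^{\eta Y} \leq 3\eta^2 (2 - F). \]
Thus $\E F(t) \leq 2 + e^{-3\eta^2 t} F(0)$, and $F(t) + 6\eta^2(t_0 + T - t)$ is a nonnegative supermartingale on $[t_0, t_0 + T]$. The first claim follows from the maximal inequality and Lemma~\ref{lemma:drift}\eqref{it:size}. If $\mu$ is stationary, then for all $j$ and $t$,
\[ \int (F \wedge j) \, d\mu \leq \int \big( (2 + e^{-3\eta^2 t} F) \wedge j \big) \, d\mu. \]
Letting $t$ and then $j$ tend to infinity gives $\int F d\mu \leq 2$, and the stationary bound follows in the same way.

For existence, drop the requirement that $\beta_k \to l$ and $\alpha_k \to r$. The state space becomes compact for the product topology. Removal is a shift. Insertion of an ask $y$ replaces $\alpha_k$ by $\alpha_k \wedge (\alpha_{k-1} \vee y)$, with $\alpha_0 = l$, and insertion of a bid is symmetric. These maps are continuous. Market orders always cause a removal and the other prices have a density, so the process is Feller. Hence any limit point $\mu$ of the time averages of the law of $B_t$, started empty, is stationary. The set $\{\beta_k > l + \delta\} \cup \{\alpha_k < r - \delta\}$ is open, so by the first claim its $\mu$-measure is at most $Ce^{-c\delta k}$. Therefore $\mu$ is carried by books.
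\end{proof}

We finally write $Q$ as a reflected process. Put $L_i(t) = e_i \int_0^t I_i$ and $X_i = Q_i - Q_i(0) - L_i$. Since $Q_i \geq 0$ and $L_i$ increases only when $Q_i = 0$, Skorokhod's lemma gives
\begin{equation} \label{eq:skorokhod}
Q_i(t) = \max \Big( Q_i(0) + X_i(t), \ \sup_{t' \leq t} \big( X_i(t) - X_i(t') \big) \Big).
\end{equation}
By Lemma~\ref{lemma:drift}\eqref{it:size} and~\eqref{it:expansion},
\begin{equation} \label{eq:X}
X_i(t) = M_i(t) - (d_i \eps + o(\eps)) t + O \Big( H(0) + H(t) + \eps \int_0^t I \Big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:shape} based on Theorem~\ref{thm:coupling}}

We put the barrier at height $\eps x$ and work on the time interval $[0, T/\eps^2]$. Either $B_0$ is a fixed finite book and $x = 0$, or $B_0$ is stationary and $x > 0$. In this subsection constants may also depend on $x$, on $T$ and on the fixed book.
\\

\noindent \textit{First step.} We show that the errors in~\eqref{eq:X} are small. In both cases $\E N(0)^2 \leq C/\eps^2$, by Lemma~\ref{lemma:barrier} in the stationary one. Since $\psi - Ct$ is a supermartingale, we have $\E N(t)^2 \leq C/\eps^2$ on our interval, and $\eps \sup_t N(t)$ is tight. Taking expectations in Lemma~\ref{lemma:drift}\eqref{it:expansion} then yields
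\begin{equation} \label{eq:local}
\E \int_0^{T/\eps^2} I \leq C/\eps.
\end{equation}
By~\eqref{eq:H} and Lemma~\ref{lemma:barrier}, used with $\delta = \eps^{1/2}$ and $k = \eps^{-3/4}$, we have $\eps \sup_t H(t) \to 0$ in probability. Hence $\eps X_i(t/\eps^2) - \eps M_i(t/\eps^2) + d_i x t$ tends to $0$ in probability, uniformly in $t \leq T$.
\\

\noindent \textit{Second step.} We identify the limit of $M$. By Lemma~\ref{lemma:drift}\eqref{it:corrector},
\[ \int_0^t \Gamma_{ij} - \Sigma_{ij} t = K_{ij}(t) - K_{ij}(0) - M'(t) + O\Big( \eps t + \int_0^t I \Big), \]
where $M'$ is a martingale with $\E M'(t)^2 \leq Ct$. For $t \leq T/\eps^2$, each term on the right is $O(1/\eps)$ in $L^1$. The martingale $\eps M(\cdot/\eps^2)$ thus has jumps of size $O(\eps)$, and its bracket at time $t$ converges in probability to $\Sigma t$. By the martingale central limit theorem~\cite[Theorem~7.1.4]{EK}, it converges in law to $W$.

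In the stationary case, take two barriers $\eps x < \eps x'$. The difference $Z^{\eps x} - Z^{\eps x'}$ jumps only when an order of height at most $\eps x'$ is inserted or removed. This happens at rate $O(\eps + I^{\eps x'})$. By~\eqref{eq:local} and Doob's inequality, $\E \sup_t |M^{\eps x}(t) - M^{\eps x'}(t)|^2 \leq C/\eps$. So the same $W$ serves for all barriers, and
\begin{equation} \label{eq:X-limit}
\big( \eps X_i^{\eps x}(t/\eps^2) \big)_{t \leq T} \Rightarrow \big( W_i(t) - d_i x t \big)_{t \leq T}
\end{equation}
jointly for $i = 1,2$ and finitely many values of $x$.
\\

\noindent \textit{Third step.} For a finite initial book, the stated convergence follows from~\eqref{eq:skorokhod} and~\eqref{eq:X-limit}. We also get $\eps L_i(1/\eps^2) \Rightarrow -\inf_{[0,1]} W_i$, which is almost surely positive. So $Q_i^0$ hits $0$ almost surely from every finite book. By the Markov property, it does so at arbitrarily large times.

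In the stationary case we apply~\eqref{eq:skorokhod} at time $T/\eps^2$. Since $\eps Q_i(0)$ is tight, the first term in the maximum is negative with a probability that tends to $1$ when $\eps \to 0$ and then $T \to \infty$. The second term is nonnegative. By~\eqref{eq:X-limit} and time reversal of $W$, its product with $\eps$ converges in law to $\sup_{t \leq T}(W_i(t) - d_i x t)$, jointly in $i$ and in finitely many $x$. Letting $T \to \infty$ proves the convergence of finite-dimensional distributions. All the processes are monotone in $x$, and the limit is convex and finite on $(0,\infty)$, hence continuous. The functional convergence follows. \qed

\subsection{Proof of Theorem~\ref{thm:exponent} based on Theorem~\ref{thm:coupling}} \label{sub:exponent}

The events in Theorem~\ref{thm:exponent} are too rare to be seen in the Brownian limit. We will follow the book through dyadic scales, with errors that are summable over the scales.

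\subsubsection{A harmonic function} The linear map $z \mapsto (a + \mathrm{i} s) z_1 + (b - \mathrm{i} s) z_2$ sends the quadrant $[0,\infty)^2$ onto a wedge of angle $\theta$ in the complex plane. Let $\zeta(z)$ be this map followed by the rotation that brings the wedge to $\{|\arg| \leq \theta/2\}$, and define
\[ h(z) = \mathrm{Re} \big( \zeta(z)^{2-p} \big). \]
This function is smooth and homogeneous of degree $2-p$ on an open cone containing $[0,\infty)^2 \setminus \{0\}$. It is positive on $[0,\infty)^2 \setminus \{0\}$, because $(p-2)\theta/2 = \pi/2 - \theta$. Writing $h_i$ and $h_{ij}$ for its partial derivatives, we have
\begin{equation} \label{eq:harmonic}
\sum_{i,j} \Sigma_{ij} h_{ij} = 0, \qquad \text{and} \qquad h_1(0,y) = h_2(y,0) = 0 \ \text{ for } y > 0.
\end{equation}
Indeed, $(a + \mathrm{i} s) w_1 + (b - \mathrm{i} s) w_2 = \phi + \mathrm{i} s \chi$, and $\nu((\phi + \mathrm{i} s \chi)^2) = 0$ by Lemma~\ref{lemma:eigen}. Since $\Sigma_{ij} = 2\nu(w_i w_j)$, this gives the first identity. Next, $h_1(0,y)$ is a real multiple of
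\[ \mathrm{Re} \big( e^{\mathrm{i}\theta/2} e^{-\mathrm{i}(1-p)\theta/2} \big) = \cos(p\theta/2) = 0, \]
and $h_2(y,0)$ is treated in the same way.

We measure the size of the book by $R = h(Q)^{-1/(p-2)}$, with $R = 0$ if $Q = 0$. By homogeneity, $R$ is a Lipschitz function of $Q$ and $cN \leq R \leq CN$. Let $C_0$ bound the jumps of $R$, and let $\sigma_n = \inf\{t \geq 0 : R(t) \geq n\}$. We say that a book is \emph{at level $n$} if
\[ |R - n| \leq C_0 \quad \text{and} \quad H \leq n^{2/3}. \]
An event attached to the scale $n$ is \emph{negligible} if its probability is $O(n^{-j})$ for every $j$, uniformly in the other parameters.

\begin{lemma} \label{lemma:up}
There is $c_0 > 0$ such that, for $n \geq 1$, $\eps \leq c_0/n$ and every initial book, $\E e^{c_0 \sigma_n / n^2} \leq 2$. If in addition $N(0) = 0$, then $\P(\sigma_n \leq t) \leq Ct/n^2$, and $B_{\sigma_n}$ is at level $n$ outside a negligible event.
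\end{lemma}

\begin{proof}
We may assume that $R(0) < n$. If $c_0$ is small, Lemma~\ref{lemma:drift}\eqref{it:psi} gives $\Gcal \psi \geq c$ before $\sigma_n$, while $\psi \leq Cn^2$ on $[0,\sigma_n]$. Hence $\E \sigma_n \leq Cn^2$. This bound is uniform in the initial book, so the Markov property gives the exponential moment, after reducing $c_0$. If $N(0) = 0$, then $cn^2 \P(\sigma_n \leq t) \leq \E \psi(t \wedge \sigma_n) \leq Ct$. Finally, let $\delta = n^{-1/2}$. Outside a negligible event we have $\sigma_n \leq n^3$ and, by Lemma~\ref{lemma:barrier}, $N^\delta \leq n^{3/5}$ on $[0,n^3]$. Then $H(\sigma_n) \leq Cn^{3/5}$ by~\eqref{eq:H}.
\end{proof}

\subsubsection{Crossing the scales} Let $q = 1/(1 + 2^{p-2})$, so that $q 2^{p-2} + (1-q) 2^{2-p} = 1$.

\begin{lemma} \label{lemma:one}
Let $m$ be large, let $\eps \leq c_0/(2m)$ and let $B_0$ be at level $m$. Let $\tau$ be the exit time of $R$ from $(m/2, 2m)$. Denote by $E^\downarrow$ and $E^\uparrow$ the events that $B_\tau$ is at level $m/2$ and at level $2m$. Then the complement of $E^\downarrow \cup E^\uparrow$ is negligible,
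\[ \P(\tau \geq cm^2) \geq 1/2 \qquad \text{and} \qquad \P(E^\downarrow) = q + O(m^{-1/6} + m\eps). \]
\end{lemma}

\begin{proof}
\textit{First step.} We control $H$ and $\tau$. Since $\tau \leq \sigma_{2m}$, we have $\E \tau \leq Cm^2$, and $\{\tau > m^3\}$ is negligible. We apply Lemma~\ref{lemma:barrier} twice, with $T = m^3$.
\begin{itemize}
\item Take $\delta = m^{-1/6}$, $t_0 = 0$ and $k$ a large constant times $m^{5/6}$. Here $N^\delta(0) \leq m^{5/6}$ by~\eqref{eq:H}.
\item Take $\delta = m^{-1/2}$, $t_0 = m^{7/4}$ and $k = m^{3/5}$. Here $N^\delta(0) \leq Cm$, so that $\eta N^\delta(0) \leq 3\eta^2 t_0$.
\end{itemize}
In view of~\eqref{eq:H}, there is a constant $C_1$ such that, outside a negligible event,
\begin{equation} \label{eq:collapse}
H(t) \leq C_1 m^{5/6} \ \text{ for } t \leq \tau, \qquad H(t) \leq C_1 m^{3/5} \ \text{ for } m^{7/4} \leq t \leq \tau.
\end{equation}
When~\eqref{eq:collapse} holds,~\eqref{eq:skorokhod} and~\eqref{eq:X} give
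\[ cm \leq |Q(\tau) - Q(0)| \leq C \Big( \sup_{[0,\tau]} |M| + m^{5/6} + \eps \tau \Big). \]
So if $\tau \leq t$, where $t/m^2$ is below a small constant, then $\sup_{[0,t]} |M| \geq cm$. By Doob's inequality the latter event has probability at most $Ct/m^2$. This proves that $\P(\tau \geq cm^2) \geq 1/2$. For $t = m^{7/4}$ the same event is negligible, by Bernstein's inequality for martingales with bounded jumps. Thus outside a negligible event we have $\tau > m^{7/4}$ and $H(\tau) \leq C_1 m^{3/5} \leq (m/2)^{2/3}$, so that $E^\downarrow$ or $E^\uparrow$ occurs.
\\

\noindent \textit{Second step.} We compute $\P(E^\downarrow)$. Let $\tau'$ be the minimum of $\tau$ and of the first time at which $H > C_1 m^{5/6}$. By~\eqref{eq:collapse}, $\{\tau' \neq \tau\}$ is negligible. On $[0,\tau']$ the norm of $Q$ is of order $m$, and $|Z - Q| + |K_{ij}| \leq Cm^{5/6}$. Within distance $Cm^{5/6}$ of $Q$, the derivatives of $h$ of order $k \leq 3$ are $O(m^{2-p-k})$. Consider
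\[ \Phi = h(Z) - \frac12 \sum_{i,j} h_{ij}(Z) K_{ij}. \]
On $[0,\tau']$ we have $\Phi = R^{2-p} + O(m^{2-p-1/6})$. Before $\tau'$, Taylor's formula gives
\[ \Gcal \big( h(Z) \big) = \sum_i h_i(Z) \Gcal Z_i + \frac12 \sum_{i,j} h_{ij}(Z) \Gamma_{ij} + O(m^{-1-p}). \]
If $I_i = 1$, then $h_i(Q) = 0$ by~\eqref{eq:harmonic}, and so $h_i(Z) = O(m^{5/6-p})$. By Lemma~\ref{lemma:drift}\eqref{it:expansion}, the first sum is therefore $O(m^{5/6-p} I + m^{1-p} \eps)$. The jumps of $h_{ij}(Z)$ are $O(m^{-1-p})$, so Lemma~\ref{lemma:drift}\eqref{it:corrector} gives
\[ \Gcal \big( h_{ij}(Z) K_{ij} \big) = h_{ij}(Z) (\Gamma_{ij} - \Sigma_{ij}) + O \big( m^{-p}(\eps + I) + m^{-1/6-p} \big). \]
In $\Gcal \Phi$ the terms containing $\Gamma_{ij}$ cancel, and those containing $\Sigma_{ij}$ add up to zero by~\eqref{eq:harmonic}. Hence
\[ |\Gcal \Phi| \leq C m^{2-p} \big( m^{-13/6} + m^{-1} \eps + m^{-7/6} I \big). \]
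We know that $\E \tau' \leq Cm^2$. Optional stopping for $M$, together with Lemma~\ref{lemma:drift}\eqref{it:expansion}, gives $\E \int_0^{\tau'} I \leq C(m + \eps m^2) \leq Cm$. Dynkin's formula for $\Phi$ at time $\tau'$, divided by $m^{2-p}$, now yields
\[ 2^{p-2} \P(E^\downarrow) + 2^{2-p} \P(E^\uparrow) = 1 + O(m^{-1/6} + m\eps). \]
Together with the first step, this proves the lemma.
\end{proof}

\begin{lemma} \label{lemma:down}
There are constants $c_1 \in (0, c_0/8]$, $m_*$ and $n_* \geq m_*$ with the following property. Let $n \geq n_*$ and $\eps \leq c_1/n$, and let $B_0$ be at a level $m \in \{n, n/2, n/4, \ldots\}$ with $m \geq m_*$. Let $F$ be the event that $N$ vanishes before $\sigma_{2n}$, and let $\Theta = \int_0^{\sigma_{2n}} \indicator{N(t) = 0} dt$. Then
\[ \P(F) \geq c m^{2-p}, \qquad \E \big( e^{c_1 \sigma_{2n}/n^2} ; F \big) \leq C m^{2-p}, \qquad \E \Theta \leq C m^{2-p}. \]
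\end{lemma}

\begin{proof}
\textit{First step.} We build a supermartingale and a submartingale. Set $m_0 = m$ and $\tau_0 = 0$. If $B_{\tau_k}$ is at a level $m_k \in [m_*, n]$, let $\tau_{k+1}$ be the next exit time of $R$ from $(m_k/2, 2m_k)$. Let $m_{k+1}$ be $m_k/2$ or $2m_k$ if the book is then at that level, and let $m_{k+1} = \dagger$ otherwise. We stop at the first index $J$ such that $m_J = 2n$, $m_J < m_*$ or $m_J = \dagger$. All these times are at most $\sigma_{2n}$ and each step needs an arrival, so $J < \infty$.

Let $\gamma = \min(1/6, (p-2)/2)$ and $\lambda = c_1/n^2$, and put $\Delta(y) = y^{-\gamma} + c_1 (y/n)^\gamma$. Consider a step from a level $y \leq n$. By Lemma~\ref{lemma:up} and convexity, its duration $\tau$ satisfies $\E e^{\lambda \tau} \leq 1 + C \lambda y^2$ and $\E e^{2\lambda \tau} \leq 2$. Lemma~\ref{lemma:one} and the Cauchy--Schwarz inequality give
\begin{equation} \label{eq:step}
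\begin{gathered}
\E(e^{\lambda \tau}; E^\downarrow) = q + O(\Delta(y)), \qquad \E(e^{\lambda \tau}; E^\uparrow) = 1 - q + O(\Delta(y)), \\
\E \big( e^{\lambda \tau}; (E^\downarrow \cup E^\uparrow)^c \big) = O(y^{2-p} \Delta(y)).
\end{gathered}
\end{equation}
The implied constants do not depend on $c_1$, and the same estimates hold with $0$ in place of $\lambda$. For a constant $A$, define
\[ f_\pm(y) = y^{2-p} \Big[ 1 \pm A \big( c_1 (y/n)^\gamma - y^{-\gamma} \big) \Big], \qquad f_+(\dagger) = 1, \qquad f_-(\dagger) = 0. \]
The function $x \mapsto q 2^{-x} + (1-q) 2^x$ is strictly convex and equals $1$ at $2-p$ and at $0$. It is thus smaller than $1$ at $2-p+\gamma$ and larger than $1$ at $2-p-\gamma$. It follows that
\[ \pm \big( q f_\pm(y/2) + (1-q) f_\pm(2y) - f_\pm(y) \big) \leq -cA y^{2-p} \Delta(y). \]
As long as the square brackets in $f_\pm$ lie in $[1/2, 3/2]$, the errors in~\eqref{eq:step} contribute at most $C y^{2-p} \Delta(y)$, with $C$ independent of $A$. We first fix $A$ so that $cA \geq C$. We next fix $\xi \in (0,1/2)$ with $(1+\xi) 2^{2-p} < 1 - \xi$. Finally we take $c_1$ small and $m_*$ large, so that the brackets lie in $[1-\xi, 1+\xi]$ for $m_*/2 \leq y \leq 2n$. With these choices, and up to the index $J$, the sequence $e^{\lambda \tau_k} f_+(m_k)$ is a nonnegative supermartingale and $f_-(m_k)$ is a bounded submartingale.
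\\

\noindent \textit{Second step.} We deduce the three bounds. The submartingale gives
\[ C \, \P(m_J < m_*) \geq f_-(m) - f_-(2n) \geq c m^{2-p}. \]
When $m_J < m_*$, we have $N(\tau_J) \leq Cm_*$. A prescribed string of market orders of bounded length then brings $N$ to $0$. This string has probability at least $c$, and it keeps $R$ below $2n$ if $n_*$ is large. This proves the first bound.

On $F$ we have $m_J \neq 2n$, and hence $f_+(m_J) \geq c$. By the strong Markov property at $\tau_J$ and Lemma~\ref{lemma:up},
\[ \E (e^{\lambda \sigma_{2n}}; F) \leq 2 \, \E (e^{\lambda \tau_J}; m_J \neq 2n) \leq C f_+(m) \leq C m^{2-p}. \]

Let $g$ be the supremum of $\E \Theta$ over initial books with $N = 0$. It is finite by Lemma~\ref{lemma:up}. From level $m$ we have $\E \Theta \leq g \, \P(F)$, so it remains to show that $g \leq C$. Let $m' \in \{n, n/2, \ldots\}$ lie in $[C_2, 2C_2)$, where $C_2 \geq m_*$ is a large constant and $n_* \geq C_2$. Start from a book with $N = 0$. By Lemma~\ref{lemma:up} and the second bound, $N$ vanishes between $\sigma_{m'}$ and $\sigma_{2n}$ with probability at most $1/2$, provided that $C_2$ is large enough. Since $\E \sigma_{m'} \leq C$, we obtain $g \leq C + g/2$.
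\end{proof}

\subsubsection{First case: the book starts empty} We take $\eps = 0$ and prove~\eqref{eq:last}. For $n \geq n_*$, let $F_n$ be the event that the book is empty at some time in $[\sigma_n, \sigma_{2n})$. We apply the strong Markov property at $\sigma_n$. If $B_{\sigma_n}$ is at level $n$ we use Lemma~\ref{lemma:down}. The contrary event is negligible by Lemma~\ref{lemma:up}, and there we use the Cauchy--Schwarz inequality. This gives
\[ \E \big( e^{c_1 \sigma_{2n}/n^2}; F_n \big) \leq C n^{2-p}. \]
The times $\sigma_n$ are finite and tend to infinity. So if $T_* > t$, then either $\sigma_{n_*} > t$, or $F_n \cap \{\sigma_{2n} > t\}$ occurs for some $n = 2^k n_*$ with $k \geq 0$. Since $p > 2$,
\[ \P(T_* > t) \leq 2e^{-ct} + C \sum_{n = 2^k n_*} n^{2-p} e^{-c_1 t/n^2} \leq C t^{1-p/2}. \]

For the lower bound, let $n$ be a large constant times $\sqrt{t}$. By Lemma~\ref{lemma:up}, with probability at least $1/2$ we have $\sigma_n > t$ and $B_{\sigma_n}$ is at level $n$. Lemma~\ref{lemma:down} then gives $\P(T_* > t) \geq cn^{2-p}$, which completes the proof of~\eqref{eq:last}.

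\subsubsection{Second case: the book is stationary} Since
\[ \{ N^{\eps/2} = 0 \} \subset \{ \alpha - \beta \geq r - l - \eps \} \subset \{ N^\eps = 0 \}, \]
it is enough to show that $\mu(N^\eps = 0)$ is of order $n^{-p}$, where $n = c_1/\eps$. We run the stationary process up to time $T = n^{p+2}$. Let $\delta = n^{-1/2}$, and let $G$ be the event that $N^\delta \leq n^{3/5}$ on $[0,T]$. Its complement is negligible by Lemma~\ref{lemma:barrier}. On $G$, by~\eqref{eq:H}, the book is at level $n$ at every time $t \leq T$ at which $|R - n| \leq C_0$.

We begin with the upper bound. Set $t'_0 = \sigma_{2n}$. For $j \geq 1$, let $t_j$ be the first time after $t'_{j-1}$ at which $R \leq n$, and let $t'_j$ be the first time after $t_j$ at which $R \geq 2n$. The process $N$ can vanish only before $t'_0$ or in one of the intervals $[t_j, t'_j)$. Let $U$ be the number of $j$ such that $t_j \leq T$ and $B_{t_j}$ is at level $n$. By Lemma~\ref{lemma:one}, each such $j$ satisfies $t'_j - t_j \geq cn^2$ with conditional probability at least $1/2$. The intervals are disjoint, so $\E U \leq CT/n^2$. By stationarity and Lemma~\ref{lemma:down},
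\[ T \mu(N = 0) = \E \int_0^T \indicator{N(t) = 0} dt \leq \E t'_0 + C n^{2-p} \, \E U + T \, \P(G^c). \]
Since $\E t'_0 \leq Cn^2$, dividing by $T$ gives $\mu(N = 0) \leq Cn^{-p}$.

We turn to the lower bound. As $W$ is nondegenerate, the two variables $\sup_t (W_i(t) - d_i t)$ are both below any given positive number with positive probability. Theorem~\ref{thm:shape} with $x = 1$ therefore gives $\mu(R < n) \geq c$ for small $\eps$. Let $C_3$ be a large constant. By Lemma~\ref{lemma:up} and the bound on $\P(G^c)$, with probability at least $c$ we have $\sigma_n \leq C_3 n^2$ and $B_{\sigma_n}$ is at level $n$. From level $n$, Lemma~\ref{lemma:down} gives
\[ \P \big( F, \ \sigma_{2n} \leq C_3 n^2 \big) \geq \big( c - C e^{-c_1 C_3} \big) n^{2-p}, \]
and the first factor is positive if $C_3$ is large. So the stationary process hits $\{N = 0\}$ before time $2C_3 n^2$ with probability at least $cn^{2-p}$. It then stays there for one unit of time with probability at least $e^{-2}$. Hence
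\[ (2C_3 n^2 + 1) \, \mu(N = 0) \geq c n^{2-p}. \]
This proves~\eqref{eq:spread} and ends the proof of Theorem~\ref{thm:exponent}. \qed

\section{Proof of Theorem~\ref{thm:coupling}} \label{sec:coupling}

A possible node is a root followed by a finite word of positive integers. The root and the parity of the length of the word determine whether it is a bid or an ask. To every possible node $o$ we attach a sequence $(y_{o,k}, k \geq 1)$ of sell prices if $o$ is a bid, and of buy prices if $o$ is an ask. All these variables are independent, and independent of the clocks.

If $o$ is a bid with label $z$, we give it one child for each term of its sequence that precedes the first term in $[l,z]$, and we use these terms as the labels of the children. If $o$ is an ask with label $z$, we do the same with the first term in $[z,r]$. The resulting forest has the required law.

The exploration can now be described as follows. At each ring, we read the first unread term $y$ in the sequence of the selected node. Suppose that this node is a bid, so that its label $z$ is the largest label of a green bid. If $y \leq z$, the node has no white child left and it turns red. If $y > z$, an ask with label $y$ turns green. This is the effect on the book of a sell order with price $y$. In the same way, the selection of an ask has the effect of a buy order with price $y$.

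It remains to find the law of the terms that are read. Condition on the clocks. The index $(o,k)$ read at the $j$th ring is a function of the $j-1$ values read before, and it differs from all the indices read before. There are countably many possible sequences of indices. For each of them, the event that it is the sequence used at the first $j$ rings depends only on the variables attached to its first $j-1$ indices. Hence, given everything read before the $j$th ring, the unread variables are independent and have their original laws.

This has two consequences. First, the terms read at successive rings are independent sell or buy prices, according to which clock rings, so the green labels evolve as $(B_t)$. Second, the unread part of the sequence of the selected node is again i.i.d., so its white children are distributed as its full offspring. \qed

\end{document}
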